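\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ie{{\em i.e.,} }
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\cc{{\mathfrak c}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Planar embeddings of the pseudo-circle]{Planar embeddings of the pseudo-circle and other circle-like continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54C25, 54F15, 37B45, 37E10}
\keywords{planar embeddings, accessible points, pseudo-circle, circle-like continuum, inverse limit space}

\begin{abstract}
We show that for every point $x$ of the pseudo-circle $P$ there is a planar embedding of $P$ in which $x$ is accessible. In a single embedding, however, all points accessible from the same complementary domain must wind around the annulus in the same way. It follows that $P$ has continuum many inequivalent planar embeddings, and that it contains three points which are never accessible simultaneously. We also show that the Nadler-Quinn problem has a negative answer for circle-like continua in general: there is a piecewise linear, post-critically finite, locally eventually onto circle map whose inverse limit is planar and has a residual set of points which are inaccessible in every planar embedding.
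\end{abstract}

\maketitle

\section{Introduction}

A point $x$ of a continuum $X\subset\R^2$ is {\em accessible} if there is an arc $A\subset\R^2$ with $A\cap X=\{x\}$. This paper is concerned with the following question, formulated in this generality in the introduction of \cite{AAH}.

{\bf Problem.} Let $X$ be a planar continuum and $x\in X$. Can $X$ be embedded in the plane so that $x$ is accessible, or is there an intrinsic obstruction?

For chainable $X$ this is the problem of Nadler and Quinn from 1972. Anu\v si\'c \cite{An} solved it for inverse limits of piecewise monotone, post-critically finite, locally eventually onto (leo) interval maps, and in particular for a point proposed by Minc as a counterexample. Ammerlaan, Anu\v si\'c and Hoehn \cite{AAH} then proved that every point of every chainable continuum can be made accessible. See \cite{AH} for results on countable sets of points.

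We study the next class, that of planar circle-like continua. Its best known member is Bing's {\em pseudo-circle} $P$ \cite{BingHI}. For the pseudo-arc the Problem is trivial, by homogeneity. This is of no help for $P$, which has uncountably many orbits under its homeomorphism group \cite{KR}. Our main result is the following.

{\bf Theorem A.} {\em For every $x\in P$ there is a thin planar embedding $\nu_x$ of $P$ such that $\nu_x(x)$ is accessible.}

Here {\em thin} means that the image can be covered by arbitrarily fine circular chains of connected open subsets of the plane.

Two planar embeddings $\nu,\nu'$ of $X$ are {\em equivalent} if some homeomorphism of the plane maps $\nu(X)$ onto $\nu'(X)$. Lewis \cite{Lew} showed that the pseudo-arc has $\cc=2^{\aleph_0}$ inequivalent embeddings, and asked whether the same holds for every hereditarily indecomposable planar continuum \cite[Problem 139]{LewP}. We answer this for the pseudo-circle, and we show that Theorem~A does not extend to finite sets.

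{\bf Theorem B.} {\em The pseudo-circle has $\cc$ pairwise inequivalent planar embeddings. Moreover, it contains $\cc$ points, lying in distinct composants, such that each of them is accessible in some planar embedding, but no three of them are accessible in the same one.}

Hereditary indecomposability cannot be dropped from Theorem~A. In fact, the theorem of \cite{An} fails as soon as the interval is replaced by the circle $\T$.

{\bf Theorem C.} {\em There is a piecewise linear, post-critically finite, leo map $f\colon\T\to\T$ such that $X=\underleftarrow{\lim}(\T,f)$ is planar, and a residual set of points of $X$, which includes a fixed point of the shift, is inaccessible in every planar embedding of $X$.}

Mazurkiewicz \cite{Maz} proved that the accessible points of an indecomposable planar continuum form a meager set. In Theorem~C the set remains meager after taking the union over all embeddings. For chainable continua and for $P$ this union is the whole continuum.

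We briefly describe the proof of Theorem~A. Approximate $P$ by a fine circle drawn in an annulus. The image of $x$ may lie under many layers of this circle, and the layers cannot be freely permuted, because they wind around the annulus. We therefore leave them in place, detach a small piece of $P$ containing $x$, and lay it along a spike which starts on the outermost layer and points outwards. Hereditary indecomposability is used twice: to move $x$ to the tip of the spike, and to make the rest of $P$ follow the spike, so that we again have a circle and can repeat the step. The tools are given in Section~\ref{sec:folds}, and the proof in Section~\ref{sec:embed}. Theorems~B and~C are proved in Sections~\ref{sec:obstruction} and~\ref{sec:example}.

Several ingredients are borrowed. Lifting maps through folds goes back to Krasinkiewicz and Minc \cite{KM}, and is a basic tool in \cite{HO}. The path in Lemma~\ref{lem:finger} is a variant of the contour factor of \cite{AAH}, and the limiting argument is that of Anderson and Choquet \cite{AC}. Points of $P$ were distinguished by the behaviour of their composants in the universal cover in \cite{KR}, see also \cite{Orb}.

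We do not characterize the points of an arbitrary planar circle-like continuum which can be made accessible, and we do not settle the question of Lewis for other hereditarily indecomposable continua.

\section{Preliminaries}\label{sec:prelim}

A {\em continuum} is a nonempty compact connected metric space, and a {\em map} is a continuous function. An {\em $\eps$-map} is a map whose fibers have diameter $<\eps$. On a compact space, every map sufficiently close to an $\eps$-map is an $\eps$-map. We write $\T=\R/\Z$, denote by $d$ both its metric and the uniform distance of maps into it, and identify an interval of length $<1$ with its image in $\T$.

We will use two standard facts. Every component of a proper closed subset of a continuum meets the boundary of that subset ({\em boundary bumping}). If a component of a compact metric space misses a closed set, then so does some clopen neighbourhood of that component.

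We say that $X$ is {\em circle-like of degree one} if $X=\underleftarrow{\lim}(\T,f_i)$, where every $f_i$ has degree one. By \cite{BingCL}, these are exactly the planar circle-like continua which are not chainable. Choose lifts $F_i\colon\R\to\R$ of $f_i$ and put $\tilde X=\underleftarrow{\lim}(\R,F_i)$. The group $\Z$ acts on $\tilde X$ by adding an integer to all coordinates, and $\tilde X/\Z=X$. The coordinate projections of $X$ and $\tilde X$ are denoted by $\pi_i$ and $\tilde\pi_i$, and we put $u=\tilde\pi_0$.

The \v Cech cohomology group $H^1(X;\Z)\cong\Z$ is generated by $\pi_0$. A map $w\colon X\to\T$ has {\em degree one} if it is homotopic to $\pi_0$. Then $w$ is onto, and has a lift $\tilde w\colon\tilde X\to\R$ with $\tilde w(y+1)=\tilde w(y)+1$, so $\tilde w-u$ is bounded. Every $\pi_i$ has degree one. If $w$ has degree one and $\eps,\delta>0$, then for large $i$ the projection $\pi_i$ is an $\eps$-map, and $d(H\circ\pi_i,w)<\delta$ for some degree one map $H\colon\T\to\T$.

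A continuum is {\em hereditarily indecomposable} if any two of its subcontinua which intersect are nested. The pseudo-circle $P$ is the unique hereditarily indecomposable circle-like continuum of degree one \cite{BingHI,Fea}. We need the following two results.

\begin{theorem}[Krasinkiewicz and Minc \cite{KM}]\label{thm:KM}
Let $Z$ be a closed subset of a hereditarily indecomposable continuum. Let $Q_0,Q_1\subset Z$ be disjoint closed sets, and let $U_0\supset Q_0$ and $U_1\supset Q_1$ be open in $Z$. Then $Z$ is the union of closed sets $D_1,D_2,D_3$ such that
$$Q_0\subset D_1,\quad Q_1\subset D_3,\quad D_1\cap D_2\subset U_1,\quad D_2\cap D_3\subset U_0,\quad D_1\cap D_3=\emptyset.$$
\end{theorem}

\begin{theorem}[Bellamy and Lewis \cite{BL}]\label{thm:BL}
The two-point compactification of $\tilde P$, obtained by adding one point at $u=-\infty$ and one at $u=+\infty$, is a pseudo-arc. In particular, it is a hereditarily indecomposable continuum.
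\end{theorem}

\section{Folds and fingers}\label{sec:folds}

By a {\em zigzag path} we mean a piecewise linear map of a compact interval to $\R$ which is not constant on any subinterval. Its {\em laps} are the maximal intervals of monotonicity. The first lemma is known, and we include the proof because we need the boundary conditions.

\begin{lemma}\label{lem:fold}
Let $Z$ be a closed subset of a hereditarily indecomposable continuum, and $v\colon Z\to[\alpha,\beta]$ a map. Let $g\colon[0,1]\to[\alpha,\beta]$ be a zigzag path with $g(0)=\alpha$ and $g(1)=\beta$. Then for every $\delta>0$ there is a map $w\colon Z\to[0,1]$ such that $|g\circ w-v|<\delta$, $w=0$ on $v^{-1}(\alpha)$, and $w=1$ on $v^{-1}(\beta)$.
\end{lemma}

\begin{proof}
The number of laps of $g$ is odd, and the case of one lap is trivial.

Assume that $g$ has three laps, going from $\alpha$ to $b$, from $b$ to $a$, and from $a$ to $\beta$, where $\alpha\leq a<b\leq\beta$. Take a small $\eta>0$ and a nondecreasing map $\lambda\colon[\alpha,\beta]\to[\alpha,\beta]$ with $|\lambda(t)-t|<\delta$, which equals $a$ on $[a,a+\eta]$, equals $b$ on $[b-\eta,b]$, and is the identity outside $[a,b]$. Apply Theorem~\ref{thm:KM} to
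$$Q_0=\{v\leq a\},\quad Q_1=\{v\geq b\},\quad U_0=\{v<a+\eta\},\quad U_1=\{v>b-\eta\}.$$
Then $D_1$ misses $Q_1$, and $D_3$ misses $Q_0$. Since $Q_0\cap U_1=Q_1\cap U_0=\emptyset$, the set $D_2$ misses both $Q_0$ and $Q_1$. Thus for $y\in D_j$ there is a unique point $w(y)$ in the $j$th lap with $g(w(y))=\lambda(v(y))$. The definitions agree on overlaps, because $\lambda\circ v=b$ on $D_1\cap D_2$ and $\lambda\circ v=a$ on $D_2\cap D_3$. The boundary conditions hold since $Q_0\subset D_1$ and $Q_1\subset D_3$.

If $g$ has more laps, then among the laps other than the first and the last choose one with the shortest image. This image is contained in the images of both adjacent laps; for the first and the last lap this follows from $g(0)=\alpha$ and $g(1)=\beta$. Replacing these three laps by a single one gives $g=g_1\circ g_2$, where $g_1$ has two laps fewer than $g$, and $g_2\colon[0,1]\to[0,1]$ has three laps and fixes $0$ and $1$. Lift $v$ through $g_1$ by induction, and then lift the result through $g_2$ with sufficiently small error.
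\end{proof}

Lemma~\ref{lem:fold} gives no control over the image of a given point. The next lemma provides this control on a clopen piece, which we think of as a finger with $x$ at its tip.

\begin{lemma}\label{lem:finger}
Let $X$ be a hereditarily indecomposable continuum, $v\colon X\to\T$ an onto map, and $x\in X$. Let $a<b<a+1$ be such that $v(x)\in(a,b)$, and let $\delta>0$. Then there are
\begin{itemize}
\item $\alpha\in(a,a+\delta)$ and $\beta\in(b-\delta,b)$ with $\alpha<v(x)<\beta$, and $e\in\{\alpha,\beta\}$,
\item a zigzag path $p\colon[0,q]\to[\alpha,\beta]$ with $p(0)=v(x)$ and $p(q)=e$,
\item a clopen subset $W\ni x$ of $v^{-1}([\alpha,\beta])$, and a map $\ell\colon W\to[0,q]$,
\end{itemize}
such that
\begin{enumerate}
\item $\ell(x)=0$ and $|p\circ\ell-v|<\delta$ on $W$,
\item if $y\in W$ and $v(y)\in\{\alpha,\beta\}$, then $v(y)=e$ and $\ell(y)=q$.
\end{enumerate}
\end{lemma}

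\begin{proof}
Let $\mathcal R$ be the set of pairs $(s,t)$ such that $v(K)=[s,t]\subset[a,b]$ for some continuum $K\ni x$. These continua are nested, so the closure of $\mathcal R$ meets each line $t-s=\text{const}$ at most once, and $\mathcal R$ is nowhere dense. Hence we can choose points
$$a<\alpha=\alpha_m<\ldots<\alpha_0<v(x)<\beta_0<\ldots<\beta_m=\beta<b$$
such that consecutive terms of this list differ by less than $\delta$, and $(\alpha_i,\beta_j)\notin\mathcal R$ for all $i,j$.

For $B=[\alpha_i,\beta_j]$ let $K(B)$ be the component of $x$ in $v^{-1}(B)$. By boundary bumping, $v(K(B))$ contains an endpoint of $B$. It does not contain both, since $(\alpha_i,\beta_j)\notin\mathcal R$. We call the endpoint which it contains the {\em exit} of $B$.

Start with $[\alpha_0,\beta_0]$. If the exit of the current interval is $\alpha$ or $\beta$, stop. Otherwise enlarge the interval by moving its exit to the next point of the list. Split the resulting sequence of intervals into maximal runs whose exits lie on the same side of $v(x)$. Let $B_1\subset\ldots\subset B_q$ be the last intervals of these runs, let $e_k$ be the exit of $B_k$, and let $e_k'$ be its other endpoint. Put $e_0=v(x)$ and $e=e_q\in\{\alpha,\beta\}$. The endpoint $e_k'$ does not move during the $k$th run, so
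\begin{equation}\label{eq:ends}
|e_k'-e_{k-1}|<\delta\qquad(1\leq k\leq q).
\end{equation}

For $k=q,q-1,\ldots,1$ choose a clopen subset $W_k$ of $v^{-1}(B_k)$ which contains $K(B_k)$ and misses $v^{-1}(e_k')$, in such a way that $W_1\subset\ldots\subset W_q$. Put $W_0=\emptyset$. The boundary of $W_k$ in $X$ is contained in $v^{-1}(e_k)$. Moreover,
\begin{equation}\label{eq:miss}
W_{k-1}\cap v^{-1}(e_k)=\emptyset,
\end{equation}
because for $k\geq2$ either $e_k=e'_{k-1}$ or $e_k\notin B_{k-1}$.

Let $p(k)=e_k$ for $k=0,\ldots,q$, and let $p$ be linear in between. Put $W=W_q$. For $y\in W_k\setminus W_{k-1}$ let $\ell(y)$ be the point $t\in[k-1,k]$ for which $p(t)$ is nearest to $v(y)$. By \eqref{eq:miss}, $\ell=k$ on $W_k\cap v^{-1}(e_k)$, and for $k<q$ the formula for $W_{k+1}\setminus W_k$ gives the same value there. Thus $\ell$ is continuous. Clearly $\ell(x)=0$, and \eqref{eq:ends} gives the rest of (1). Finally, $W$ misses $v^{-1}(e_q')$, so it is clopen in $v^{-1}([\alpha,\beta])$, and (2) holds.
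\end{proof}

\section{Embeddings of the pseudo-circle}\label{sec:embed}

The following proposition is the inductive step.

\begin{proposition}\label{prop:step}
Let $x\in P$, let $w\colon P\to\T$ have degree one, and let $\eps,\delta>0$. Then there are an $\eps$-map $w'\colon P\to\T$ of degree one and an embedding $c=(G,r)\colon\T\to\T\times(-1,1)$ such that
$$d(G\circ w',w)<\delta\qquad\text{and}\qquad r(w'(x))=\max r.$$
\end{proposition}

\begin{proof}
We construct $c$ in $\T\times\R$, since the second coordinate can be rescaled at the end.

{\bf Step 1. A first curve.} Choose an $\eps$-map $v\colon P\to\T$ and a map $H\colon\T\to\T$, both of degree one, with $d(H\circ v,w)<\delta$. Let $\tilde H$ be a lift of $H$. The function $\rho(t)=t-\tilde H(t)$ is periodic. Take $M$ slightly smaller than $\max\rho$ and replace $\tilde H(t)$ by $\max\{\tilde H(t),t-M\}$. Then still $d(H\circ v,w)<\delta$, and now $\rho$ attains its maximum $M$ on a set with nonempty interior $O\subset\T$.

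The map $c_0=(H,\rho)\colon\T\to\T\times\R$ is an embedding, because the sum of its coordinates modulo $1$ recovers $t$. Note that $c_0(t)=(t-M,M)$ for $t\in O$.

{\bf Step 2. The map $w'$.} Choose $a<b<a+1$ such that $a,b\in O$ and $v(x)\in(a,b)$. Apply Lemma~\ref{lem:finger} with a small $\delta_1>0$ in place of $\delta$. We obtain $\alpha,\beta\in O$, together with $e,p,W$ and $\ell$.

Cut $\T$ at $e$ and insert an arc consisting of two copies of $[0,q]$ glued at $0$. Denote the resulting circle by $\T'$ and the common point $0$ by $o$. Let $s\colon\T'\to\T$ be the identity outside the inserted arc, and equal to $p$ on each copy of $[0,q]$. Then $s$ has degree one.

Let $I'\subset\T'$ be the union of $[\alpha,\beta]$ and the inserted arc. The restriction $s|_{I'}$ is a zigzag path in $[\alpha,\beta]$ from $\alpha$ to $\beta$. One of the two copies of $[0,q]$, call it $I''$, has as its point $q$ the endpoint of $I'$ which lies over $e$. Put $Z=v^{-1}([\alpha,\beta])$ and define $w'\colon P\to\T'$ as follows:
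\begin{itemize}
\item on $P\setminus Z$ let $w'=v$;
\item on $W$ let $w'=\ell$, regarded as a map into $I''$;
\item on the closed set $Z\setminus W$ let $w'$ be the map into $I'$ given by Lemma~\ref{lem:fold} for the path $s|_{I'}$ and the error $\delta_1$.
\end{itemize}
The set $W$ is clopen in $Z$, and both lemmas send $v^{-1}(\alpha)$ and $v^{-1}(\beta)$ to the corresponding endpoints of $I'$. So $w'$ is continuous. Furthermore, $w'(x)=o$ and $d(s\circ w',v)<\delta_1$. If $\delta_1$ is small enough, then $w'$ is an $\eps$-map of degree one, and $d(H\circ s\circ w',w)<\delta$.

{\bf Step 3. The spike.} Take $\kappa\in(0,1/2)$ with $[e-\kappa,e+\kappa]\subset O$. Outside the inserted arc, $\T'$ is the interval $[e,e+1]$. There let $c$ be the increasing affine map onto $[e+\kappa,e+1-\kappa]$ followed by $c_0$. On the two copies of $[0,q]$ let
$$c(t)=\Big(H(p(t))\pm\frac{\kappa t}{q},\ M+1-\frac tq\Big),$$
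with the plus sign on the copy attached at $e$, and the minus sign on the copy attached at $e+1$. For $t=q$ these points are $c_0(e\pm\kappa)$, so $c$ is continuous.

Each of the two new arcs has a strictly monotone second coordinate. At equal heights their first coordinates differ by $2\kappa t/q$, so they meet only in $c(o)$. Apart from the endpoints $c_0(e\pm\kappa)$ they lie above height $M$, and so they miss $c_0(\T)$. Thus $c=(G,r)$ is an embedding, and $r$ attains its maximum at $o=w'(x)$. Since $G\to H\circ s$ uniformly as $\kappa\to0$, we have $d(G\circ w',w)<\delta$ for small $\kappa$. Identifying $\T'$ with $\T$ finishes the proof.
\end{proof}

A {\em collar} of an embedding $\gamma\colon\T\to\R^2$ is an embedding $\Gamma\colon\T\times[-1,1]\to\R^2$ with $\Gamma(t,0)=\gamma(t)$. Let $S$ be an arc which meets $\gamma(\T)$ only in its endpoint $\gamma(t_0)$. By the Schoenflies theorem, $\gamma$ has arbitrarily narrow collars whose images meet $S$ exactly in $\Gamma(\{t_0\}\times[0,1])$.

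\begin{proof}[Proof of Theorem A]
We may assume that $\diam P<1$. We construct $(1/n)$-maps $w_n\colon P\to\T$ of degree one, embeddings $\gamma_n\colon\T\to\R^2$, and arcs $S_{n-1}$ (for $n\geq2$) which meet $\gamma_n(\T)$ only in their endpoint $h_n(x)$, where $h_n=\gamma_n\circ w_n$. Start with $w_1=\pi_0$ and a round circle $\gamma_1$.

Assume that $w_n$, $\gamma_n$ and $S_{n-1}$ are given. Choose $\eta_n>0$, with $\eta_n\leq\eta_{n-1}/2$ if $n\geq2$, such that
\begin{equation}\label{eq:sep}
|h_n(y)-h_n(y')|>4\eta_n\quad\text{whenever }y,y'\text{ are at distance}\geq1/n.
\end{equation}
Choose a collar $\Gamma_n$ of $\gamma_n$, with image $N_n$, and $\delta_n\in(0,1/4)$ such that
\begin{enumerate}
\item $\diam\Gamma_n(J\times[-1,1])<\eta_n$ for every arc $J\subset\T$ of length $\leq\delta_n$,
\item if $n\geq2$, then $N_n\subset\Int N_{n-1}$ and $N_n\cap S_{n-1}=\Gamma_n(\{w_n(x)\}\times[0,1])$.
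\end{enumerate}
Apply Proposition~\ref{prop:step} to $w_n$, $1/(n+1)$ and $\delta_n$, obtaining $w_{n+1}$ and $c=(G,r)$. Put $\gamma_{n+1}=\Gamma_n\circ c$. Let $S_n$ be the $\Gamma_n$-image of the arc which goes from $(w_n(x),1)$ along the short arc of $\T\times\{1\}$ to $(G(w_{n+1}(x)),1)$, and then vertically down to $c(w_{n+1}(x))$. Since $r$ is maximal at $w_{n+1}(x)$, the arc $S_n$ meets $\gamma_{n+1}(\T)$ only in $h_{n+1}(x)$. This completes the induction.

By (1), $|h_{n+1}-h_n|<\eta_n$. So $(h_n)$ converges uniformly to a map $\nu_x$ with $|\nu_x-h_n|\leq2\eta_n$, and \eqref{eq:sep} shows that $\nu_x$ is one-to-one. By (2), $\nu_x(P)\subset\Int N_n$ for every $n$. Together with (1), this shows that $\nu_x$ is thin.

Let $L_n$ be the subarc of $S_n$ from $\Gamma_n(w_n(x),1)$ to $\Gamma_{n+1}(w_{n+1}(x),1)$. By (2), $L_n$ misses $\Int N_{n+1}$, and hence it misses $\nu_x(P)$. The arc $L_{n+1}$ starts where $L_n$ ends, and by (1) the arc $L_n$ lies within $\eta_n$ of $h_{n+1}(x)$. Thus $L_1,L_2,\ldots$ form a path in $\R^2\setminus\nu_x(P)$ which converges to $\nu_x(x)$. It follows that $\nu_x(x)$ is accessible.
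\end{proof}

\section{An obstruction to accessibility}\label{sec:obstruction}

Let $X$ be circle-like of degree one, and let $\nu$ be any embedding of $X$ in $\R^2\subset S^2=\mathbb C\cup\{\infty\}$. By Alexander duality, $\nu(X)$ has exactly two complementary domains. Fix one of them. After composing $\nu$ with a homeomorphism of $S^2$, we may assume that this domain contains $\infty$ and the other one contains $0$. Then $\frac1{2\pi}\arg\nu$ generates $H^1(X;\Z)$, and after complex conjugation, if necessary, it has degree one. Consequently $\nu$ lifts through the covering $(\theta,r)\mapsto e^{r+2\pi i\theta}$ to an embedding of $\tilde X$ in $\R^2$, under which $y\mapsto y+1$ becomes translation by $(1,0)$. We identify $\tilde X$ with its image, and write $\theta$ for the first coordinate in $\R^2$. The function $\theta-u$ on $\tilde X$ descends to a continuous function on $X$, so it is bounded.

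We call $E\subset\R^2$ a {\em hanging set} if it is the union of a continuum and an upward vertical ray which meets that continuum.

\begin{lemma}\label{lem:cross}
Let $E,E'$ be disjoint hanging sets, with the ray of $E$ to the left of the ray of $E'$. Then
$$\max\theta(E)\leq\max\theta(E')\qquad\text{or}\qquad\min\theta(E)\leq\min\theta(E').$$
\end{lemma}

\begin{proof}
Assume that both inequalities fail. Take a rectangle whose interior contains both continua and the initial points of both rays, and intersect $E$ and $E'$ with it. Join a rightmost point of $E$ to the right side of the rectangle, and a leftmost point of $E'$ to the left side, by horizontal segments. We obtain two disjoint continua in the rectangle. The first joins the right side to a point of the top side, and the second joins the left side to a point of the top side lying further to the right. This contradicts the Jordan curve theorem.
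\end{proof}

\begin{definition}
Points $x,y\in P$ are {\em compatible} if for some lifts $\tilde x,\tilde y\in\tilde P$ there is $C>0$ with the following property: for all continua $K\ni\tilde x$ and $K'\ni\tilde y$ in $\tilde P$, one of the intervals $u(K),u(K')$ is contained in the closed $C$-neighbourhood of the other.
\end{definition}

The definition does not depend on the lifts, and it does not change if a bounded continuous function is added to $u$. Points in the same composant of $P$ are compatible. Indeed, a proper subcontinuum of $P$ is chainable, so it lifts to $\tilde P$. Hence the two points have lifts in a common continuum $K_0$, and $K\cup K_0$ and $K'\cup K_0$ are nested by Theorem~\ref{thm:BL}.

\begin{proposition}\label{prop:compatible}
In every planar embedding of $P$, any two points which are accessible from the same complementary domain are compatible.
\end{proposition}

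\begin{proof}
Normalize the embedding as above, so that the domain contains $\infty$. Join the two points $x,y$ to $\infty$ by arcs through this domain which are radial near $\infty$. These lift to hanging sets $A,A'$ with $A\cap\tilde P=\{\tilde x\}$ and $A'\cap\tilde P=\{\tilde y\}$. Translating $A'$ and $\tilde y$, we may assume that $\max\theta(A)<\min\theta(A')$. Let $C=\diam\theta(A\cup A')$.

Assume that there are continua $K\ni\tilde x$ and $K'\ni\tilde y$ with
\begin{equation}\label{eq:stick}
\max\theta(K)>\max\theta(K')+C\quad\text{and}\quad\min\theta(K')<\min\theta(K)-C.
\end{equation}
Neither of them contains the other, so they are disjoint by Theorem~\ref{thm:BL}. Then $E=A\cup K$ and $E'=A'\cup K'$ are disjoint hanging sets. We have $\max\theta(E')\leq\max\theta(K')+C$ and $\min\theta(E)\geq\min\theta(K)-C$, so \eqref{eq:stick} contradicts Lemma~\ref{lem:cross}.

Translating $A'$ to the left of $A$ instead excludes, with another constant, the inequalities \eqref{eq:stick} with the roles of $K$ and $K'$ interchanged. Since $\theta-u$ is bounded, $x$ and $y$ are compatible.
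\end{proof}

It remains to find many incompatible points.

\begin{lemma}\label{lem:long}
For every nonempty open set $U\subset\tilde P$ there is $C>0$ such that for every $N>0$ there are nonempty open sets $U^+,U^-\subset U$ with the following properties:
\begin{enumerate}
\item every point of $U^+$ lies in a continuum $K$ with $\min u(K)\geq-C$ and $\max u(K)\geq N$,
\item every point of $U^-$ lies in a continuum $K$ with $\max u(K)\leq C$ and $\min u(K)\leq-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $U^+$; the construction of $U^-$ is symmetric. There are $i\geq0$ and a bounded open interval $J=(a,a')$ such that $v^{-1}(J)\subset U$, where $v=\tilde\pi_i$. Let $C_0=\sup|v-u|$, let $C=|a|+1+C_0$, and take $b>\max\{a',N+C_0\}$.

By Theorem~\ref{thm:BL}, we can apply Theorem~\ref{thm:KM} to $Z=v^{-1}([a-1,b+1])$ and
$$Q_0=\{v=a-1\},\quad Q_1=\{v=b+1\},\quad U_0=\{v<a\},\quad U_1=\{v>b\}.$$
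Some continuum in $Z$ joins $Q_0$ to $Q_1$, since otherwise the compactification of $\tilde P$ would be disconnected. As $D_1\cap D_3=\emptyset$, this continuum contains a point $y_0\in D_2\cap D_3$. Note that $v(y_0)<a$.

Let $Z'=v^{-1}([a-1,b])$ and $W=(D_2\cup D_3)\cap Z'$. Then $Z'$ is the disjoint union of $W$ and $D_1\cap Z'$. So $W$ is clopen in $Z'$ and misses $Q_0$. By boundary bumping, every component of $W$ meets $v^{-1}(b)$. In particular, the component of $y_0$ meets $v^{-1}(J)$. Thus $U^+=W\cap v^{-1}(J)$ is nonempty and open, and the component in $W$ of any of its points satisfies (1).
\end{proof}

\begin{proof}[Proof of Theorem B]
We define nonempty open sets $U_\sigma\subset\tilde P$ with compact closures, for finite words $\sigma$ in the symbols $+$ and $-$. For the empty word take any such set. Assume that $U_\sigma$ is defined for all words of length $n$, and let $C_n$ be a constant which works in Lemma~\ref{lem:long} for all of them. Apply the lemma with $N=C_n+n$, and choose $U_{\sigma\pm}$ with closures contained in $U_\sigma^\pm$.

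For $\omega\in\{+,-\}^{\N}$ choose a point in the intersection of the sets $U_\sigma$ over the initial words $\sigma$ of $\omega$, and let $x_\omega$ be its image in $P$. If $\omega$ and $\omega'$ differ in the $(n+1)$st position, then the chosen points lie in continua $K,K'$ such that each of the intervals $u(K),u(K')$ sticks out of the other by at least $n$. So $x_\omega$ and $x_{\omega'}$ are incompatible whenever $\omega$ and $\omega'$ differ in infinitely many positions. Choose a set $\Omega$ of $\cc$ sequences, any two of which differ in infinitely many positions.

The points $x_\omega$, $\omega\in\Omega$, lie in distinct composants. By Theorem~A, each $x_\omega$ is accessible in some embedding $\nu_\omega$. Since there are only two complementary domains, Proposition~\ref{prop:compatible} shows that no three of them are accessible in the same embedding.

We claim that no five of the embeddings $\nu_\omega$ are mutually equivalent. Otherwise there are an embedding $\nu$, distinct $\omega_1,\ldots,\omega_5\in\Omega$, and homeomorphisms $h_j\colon P\to P$, such that all points $h_j(x_{\omega_j})$ are accessible in $\nu$. Each $h_j$ acts on $H^1(P;\Z)$ by a sign $\sigma_j=\pm1$, and lifts to a homeomorphism $\tilde h_j$ of $\tilde P$ for which $u\circ\tilde h_j-\sigma_ju$ is bounded. There are $j\neq k$ such that $\sigma_j=\sigma_k$, and $h_j(x_{\omega_j})$ and $h_k(x_{\omega_k})$ are accessible from the same domain. These two points are compatible by Proposition~\ref{prop:compatible}. Hence so are $x_{\omega_j}$ and $x_{\omega_k}$, which is a contradiction. Thus the embeddings $\nu_\omega$ fall into $\cc$ equivalence classes.
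\end{proof}

\section{A post-critically finite locally eventually onto circle map}\label{sec:example}

Let $F\colon\R\to\R$ be given by $F(t+1)=F(t)+1$ and
$$F(t)=\begin{cases}10t,& t\in[0,\frac12],\\ 9-8t,& t\in[\frac12,1],\end{cases}$$
and let $f\colon\T\to\T$ be the induced degree one map. Both critical points of $f$ are mapped to the fixed point $0$, so $f$ is post-critically finite. It is expanding, and each of its two laps covers $\T$. So it is leo, \ie every arc is mapped onto $\T$ by some iterate. The continuum $X=\underleftarrow{\lim}(\T,f)$ is planar by \cite{BingCL}.

\begin{theorem}\label{thm:never}
Let $x=(x_0,x_1,\ldots)\in X$ be such that $x_n\in(\frac15,\frac3{10})$ for infinitely many $n$. Then $x$ is inaccessible in every planar embedding of $X$.
\end{theorem}

\begin{proof}
Assume that $x$ is accessible in some embedding. Normalize the embedding as in Section~\ref{sec:obstruction}, so that $x$ is accessible from the domain containing $\infty$. By the Schoenflies theorem, we may also assume that an arc of access is the radial ray $[1,\infty]$. So there is an upward vertical ray $A$ starting at a lift $\tilde x=(\tilde x_0,\tilde x_1,\ldots)$ of $x$, with $A\cap\tilde X=\{\tilde x\}$.

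Since $\theta-u$ descends to a uniformly continuous function on $X$, for all large $n$ and all $y,y'\in\tilde X$ we have
\begin{equation}\label{eq:fine}
\tilde\pi_n(y)=\tilde\pi_n(y')\quad\Longrightarrow\quad|\theta(y)-\theta(y')|<\tfrac12.
\end{equation}
Fix such an $n$ with $x_{n+1}\in(\frac15,\frac3{10})$, and put
$$J^-=[\tilde x_{n+1}-\tfrac15,\tilde x_{n+1}],\qquad J^+=[\tilde x_{n+1},\tilde x_{n+1}+\tfrac15].$$
Both intervals lie in $(j,j+\frac12)$ for some $j\in\Z$. Hence $F(J^-)=[\tilde x_n-2,\tilde x_n]$ and $F(J^+)=[\tilde x_n,\tilde x_n+2]$.

The map $F$ sends integers and critical points to integers. So if an interval contains no integer, then every component of its preimage is mapped onto it homeomorphically, and again contains no integer. Pulling back $J^\pm$ along $\tilde x_{n+2},\tilde x_{n+3},\ldots$, we obtain arcs $K^\pm\subset\tilde X$ which contain $\tilde x$ and satisfy $\tilde\pi_{n+1}(K^\pm)=J^\pm$.

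We have $\tilde\pi_n(K^+)=\tilde\pi_n(K^-+2)$. Thus \eqref{eq:fine} gives
$$\max\theta(K^+)>\max\theta(K^-)+1\quad\text{and}\quad\min\theta(K^+)>\min\theta(K^-)+1.$$
Since $J^+\cap(J^-+1)=\emptyset$, the hanging sets $E=A\cup K^+$ and $E'=(A\cup K^-)+(1,0)$ are disjoint. The ray of $E$ lies to the left of the ray of $E'$, and $\theta(E)=\theta(K^+)$, $\theta(E')=\theta(K^-)+1$. This contradicts Lemma~\ref{lem:cross}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Since $f$ is leo, the set of $x\in X$ such that $x_n\in(\frac15,\frac3{10})$ for some $n\geq m$ is open and dense, for every $m\in\N$. So Theorem~\ref{thm:never} applies to a residual set of points. Since $F(\frac29)=\frac29+2$, this set contains the point $(\frac29,\frac29,\ldots)$, which is fixed by the shift.
\end{proof}

\end{document}
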